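\documentclass[twoside]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pz}{\partial_z}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{The Primitive Equations Driven by Space-Time White Noise:\\ Eddy Viscosity and Collapse to Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the 3D viscous primitive equations forced by additive space-time white noise of amplitude $\sigma_N$. The noise is truncated at horizontal wave number $N$, and its vertical resolution grows at most like a power of $\log N$. The problem is scaling critical. We identify the limit $N\to\infty$, globally in time and for large data. If $\sigma_N^2\log N\to\beta<\infty$, the solutions converge to the deterministic primitive equations with an additional vertical viscosity $\frac{\pi}{2}\beta z(\pi-z)$, the classical parabolic eddy viscosity. If $\sigma_N^2\log N\to\infty$, and in particular if the amplitude is fixed, the flow loses its dependence on the depth and converges to the 2D Navier-Stokes equations driven by space-time white noise. The equations are not renormalized and no invariant measure is used.
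\end{abstract}

\tableofcontents

\section{Introduction}

The primitive equations (PEs) govern the large scale motion of the oceans and the atmosphere. Their mathematical theory goes back to Lions, Temam and Wang \cite{LTW}, and strong solutions are known to exist globally in three dimensions \cite{CT,Ko,KZ}. Since random forcing is a common model for unresolved scales, a parallel stochastic theory has been developed. It includes global pathwise solutions for additive, multiplicative and transport noise \cite{GH,DGTZ,AHHS,Ag}, and recently for a random wind stress \cite{Zo}. Glatt-Holtz, Temam and Wang \cite{GTW} constructed weak martingale solutions, as limits of an implicit Euler scheme, for very general state dependent noise.

All of these works need some spatial regularity of the noise. The simplest choice, in which every mode is forced independently and with the same strength, is excluded. This is space-time white noise, which is described in \cite[Section 7.3]{GTW} as far from reach. The only result for such rough forcing that we know of concerns stationary solutions of a hyperviscous two dimensional model \cite{GP}. For the Navier-Stokes equations much more is known. White noise gives a globally well posed problem in 2D \cite{DPD,ZZ17,HR}. In 3D it gives a locally well posed problem \cite{ZZ15}, with non-unique global solutions \cite{HZZ}.

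The PEs are more singular than the Navier-Stokes equations, because the vertical velocity $w$ is one horizontal derivative rougher than the horizontal velocity $v$. Under white noise forcing, $w$ is as rough as a two dimensional spatial white noise. The transport term $w\pz v$ is then exactly as strong as the viscosity at every scale. The problem is therefore \emph{critical}, and the theories of subcritical equations \cite{Ha,GIP} do not apply.

In this article we determine what happens when a spectral truncation of the noise is removed. Each octave of horizontal wave numbers adds the same amount of vertical viscosity, with the profile $z(\pi-z)$ across a layer of depth $\pi$. This is the parabolic profile used empirically for open channels since Rouse \cite{Ro}. For a noise of amplitude $\sigma_N$, truncated at wave number $N$, the total is $\frac\pi2\sigma_N^2\log N\,z(\pi-z)$. When it stays bounded, the limit is the deterministic system with this additional viscosity (Theorem~\ref{thm:weak}). When it diverges, all vertical shear is destroyed and the limit is the 2D stochastic Navier-Stokes equation (Theorem~\ref{thm:strong}). In particular, white noise of fixed amplitude, approximated in this way, has no three dimensional limit at all.

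The results have two limitations. First, the truncations that we treat exhaust all the modes, but their vertical resolution is at most a power of $\log N$. The isotropic truncation remains open. Second, we consider the momentum equations on a flat periodic layer, without rotation or density variations.

The dichotomy is reminiscent of the triviality theorem of Hairer, Ryser and Weber \cite{HRW} for the Allen-Cahn equation, where the divergent term is a mass and the equation is subcritical. Weak coupling limits for critical equations of fluid type were studied in \cite{CK,CGT,JP}, in a stationary setting with an explicit Gaussian invariant measure. No such measure is available here. The generation of viscosity by small scale random transport is the subject of \cite{Ga,FL}, and transport noise is derived from additive noise in two-scale systems in \cite{FP,DP}. Closest in spirit is the work of Debussche and Hofmanov\'a \cite{DH} on Navier-Stokes flows advected by a prescribed Ornstein-Uhlenbeck field, in a regime below the critical parabolic scaling. In our problem the small scales belong to the solution itself and evolve on the parabolic time scale. Reduction of the stochastic PEs by fast rotation, a different mechanism, is studied in \cite{LLM}.

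There are three main difficulties. First, the small scales do not only transport the mean flow. They are also sheared by it, and this back-reaction is as large as the transport and has no sign. We show that it cancels exactly when all vertical modes are forced equally. Second, the nonlinear term can only be handled through the conservation of energy, so the eddy viscosity has to be recovered inside an energy inequality. For this we combine a forward corrector, subtracted from the solution, with a backward corrector used as a test function. The first is in the spirit of \cite{DPD,GIP,HR} and the second of the perturbed test function method \cite{PSV}. Third, at fixed amplitude the energy estimate for the full velocity degenerates as $N\to\infty$. We therefore use it only for the baroclinic part, and couple it to a stability argument for the 2D equation.

\medskip
\noindent\textbf{Organization of the Article}
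\smallskip

Section~\ref{sec:setup} describes the setting and states the two theorems. The eddy viscosity operator is studied in Section~\ref{sec:eddy}, and the correctors in Section~\ref{sec:corr}. Section~\ref{sec:energy} contains the central energy inequality, Proposition~\ref{prop:energy}. We pass to the limit in Section~\ref{sec:limit}. Two auxiliary lemmas are proved in the Appendix.

\section{The Problem Set-Up}
\label{sec:setup}

Let $\TT^2=(\mathbb R/2\pi\mathbb Z)^2$ and $\mathcal M=\TT^2\times(0,\pi)$, with points $(x,z)$. The operators $\nabla$ and $\Delta$ act on $x$. We consider
\begin{gather*}
\partial_tv+v\cdot\nabla v+w\pz v+\nabla p-\Delta v-\pz^2v=\sigma\dot W,\qquad \pz p=0,\qquad \nabla\cdot v+\pz w=0,
\end{gather*}
with $w=0$ and $\pz v=0$ at $z=0,\pi$.

\subsection{Basic Operators}

Lebesgue spaces on $\mathcal M$, $\TT^2$ and $(0,\pi)$ are taken with respect to normalized measure. We write $\av g=\pi^{-1}\int_0^\pi g\,dz$. The barotropic and baroclinic parts of $u$ are $\bar u=\av u$ and $\tilde u=u-\bar u$. Let
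\[
H=\Big\{u\in L^2(\mathcal M)^2:\ \nabla\cdot\bar u=0,\ \int_{\mathcal M}u=0\Big\},
\]
with inner product $(\cdot,\cdot)$, norm $\|\cdot\|$ and orthogonal projection $\Pi$. Let $A=-\Delta-\pz^2$ on $H$, with Neumann conditions. Its eigenfunctions are vector multiples of $e^{ik\cdot x}c_m(z)$, where $c_0=1$ and $c_m=\sqrt2\cos mz$. We call them the modes $(k,m)$. The eigenvalues are $|k|^2+m^2\ge1$. We set $H^\alpha=D(A^{\alpha/2})$, $\|u\|_\alpha=\|A^{\alpha/2}u\|$, $V=H^1$ and $V'=H^{-1}$, and we also use $(\cdot,\cdot)$ for the duality. For scalar or matrix fields on $\TT^2$, $H^\alpha$ is the usual Sobolev space.

With $w(u)=-\int_0^z\nabla\cdot u$, define
\[
b(u_1,u_2,u_3)=(B(u_1,u_2),u_3)=\big(u_1\cdot\nabla u_2+w(u_1)\pz u_2,\,u_3\big),
\]
and put $B(u)=B(u,u)$ and $\cL_au=B(a,u)+B(u,a)$. The adjoint of $\cL_a$ is $\cL_a^*$. The barotropic part of $B(u)$ is $\Pi\nabla\cdot\av{u\otimes u}$. Finally let $\|u\|_*=\|u\|_{L^\infty}+\|\pz u\|_{L^\infty}$.

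\begin{Lem}\label{lem:b}
For $u_1,u_2,u_3\in D(A)$ we have $b(u_1,u_2,u_3)=-b(u_1,u_3,u_2)$, and
\begin{align}
|b(u_1,u_2,u_3)|&\lesssim\|u_i\|_{L^\infty}\prod_{j\ne i}\|u_j\|_1\qquad(i=1,2,3),\label{b1}\\
|b(u_1,u_2,u_3)|&\lesssim\|u_2\|_*\big(\|u_1\|_1\|u_3\|+\|u_1\|\,\|u_3\|_1\big).\label{b2}
\end{align}
\end{Lem}
\begin{proof}
The antisymmetry is classical. Since $\|w(u)\|\lesssim\|u\|_1$, \eqref{b1} holds for $i=3$, and hence for $i=2$. For $i=1$ let $I=\int_0^z\tilde u_1$, which vanishes at $z=0,\pi$. Then $w(u_1)=-\nabla\cdot I$, and integrating by parts in $x$ and then in $z$ gives
\[
b(u_1,u_2,u_3)=(\bar u_1\cdot\nabla u_2,u_3)+(I\cdot\nabla u_3,\pz u_2)-(I\cdot\nabla u_2,\pz u_3).
\]
For \eqref{b2}, integrate the horizontal term by parts in $x$.
\end{proof}

We also use the Ladyzhenskaya inequality in the form
\begin{equation}\label{lady}
\|u\|_{L^4_xL^2_z}^2\lesssim\|u\|\,\|u\|_1 .
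\end{equation}

\subsection{The Truncated Noise}

Let $W$ be a cylindrical Wiener process on $H$, so that $\dot W$ is space-time white noise. Throughout, $\ell=\log N$. For $|k|\le N$ choose integers $M_N(k)=M_N(-k)\ge1$, and let $\Pi_N$ be the projection onto the modes with $|k|\le N$ and $m\le M_N(k)$. Fix $T>0$, $v_0\in V$ and a bounded sequence $\sigma_N>0$. The equation
\begin{equation}\label{SPE}
dv_N+(Av_N+B(v_N))\,dt=\sigma_N\Pi_N\,dW,\qquad v_N(0)=v_0,
\end{equation}
has a smooth noise. It therefore has a unique adapted solution with paths in $C([0,T];V)\cap L^2(0,T;D(A))$; see \cite{AHHS}. We denote the stochastic convolution by
\[
O_N(t)=\sigma_N\int_0^te^{-(t-\theta)A}\Pi_N\,dW(\theta).
\]

Let $\delta>0$ be a sufficiently small absolute constant, which is fixed by the proof. We assume that, for some $\gamma>0$,
\begin{gather}
M_N(k)\le\ell^{\delta}+\log^\gamma(2+|k|),\label{H1}\\
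\eta_N:=\sigma_N^2\sum_{0<|k|\le N}|k|^{-2}M_N(k)^{-1/2}\longrightarrow0.\label{H2}
\end{gather}

\begin{Rmk}
Equality in \eqref{H1}, up to rounding and with $\gamma>2$, is admissible for \emph{every} bounded sequence $\sigma_N$. Indeed, summing over dyadic shells gives $\eta_N\lesssim\sum_j(\ell^\delta+j^\gamma)^{-1/2}\to0$. The constant choice $M_N=\lfloor\ell^\delta\rfloor$ is admissible when $\sigma_N^2\ell^{1-\delta/2}\to0$, which covers the whole range of Theorem~\ref{thm:weak}. In both examples $\Pi_N$ increases to the identity, so that $\Pi_N\dot W$ converges to space-time white noise.
\end{Rmk}

\subsection{The Limit Equations and Statement of the Main Results}

Let $\kappa(z)=z(\pi-z)$ and define $\cK:V\to V'$ by $(\cK u,u^\sharp)=(\kappa\pz u,\pz u^\sharp)$. For $\beta\ge0$, the first limit equation is
\begin{equation}\label{lim1}
\partial_tv^\beta+Av^\beta+\tfrac\pi2\beta\,\cK v^\beta+B(v^\beta)=0,\qquad v^\beta(0)=v_0 .
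\end{equation}
These are the PEs with vertical viscosity $\nu(z)=1+\frac\pi2\beta\kappa(z)$. They have a unique solution in $C([0,T];V)\cap L^2(0,T;D(A))$; see \cite[Section 7]{AHHS}.\footnote{The a priori estimates of \cite{CT} also apply directly. The barotropic equation is unchanged, and $\nu\geq1$ commutes with $\nabla$. In the estimate for $\pz v$ one has $\av{\pz(\nu\pz v)\cdot\pz^2v}=\av{\nu|\pz^2v|^2}-\frac12\av{\nu''|\pz v|^2}$, and $\nu''\le0$.}

The second limit is the 2D Navier-Stokes equation with space-time white noise,
\begin{equation}\label{lim2}
dv^\infty+(Av^\infty+\Pi\nabla\cdot(v^\infty\otimes v^\infty))\,dt=\sigma\,d\bar W,\qquad v^\infty(0)=\bar v_0,
\end{equation}
in the sense of Da Prato and Debussche \cite{DPD}. We recall the facts that we need. Let $O^\infty=\sigma\int_0^te^{-(t-\theta)A}d\bar W$. Let $O^n$ be the same process truncated to $|k|\le n$, with an amplitude that tends to $\sigma$. For every $\alpha>0$ we have, in probability,
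\begin{equation}\label{wick}
O^n\to O^\infty\ \text{ in }C([0,T];\cC^{-\alpha}),\qquad O^n\otimes O^n-\E[O^n\otimes O^n]\to\mathbb O\ \text{ in }L^4(0,T;H^{-\alpha}).
\end{equation}
Here $\cC^{-\alpha}=B^{-\alpha}_{\infty,\infty}(\TT^2)$ and $\mathbb O$ is the Wick square. By definition $v^\infty=O^\infty+u^\infty$, where
\begin{equation}\label{uinf}
\partial_tu^\infty+Au^\infty+\Pi\nabla\cdot\big(u^\infty\otimes u^\infty+2O^\infty\otimes_su^\infty+\mathbb O\big)=0,\qquad u^\infty(0)=\bar v_0,
\end{equation}
and $\otimes_s$ is the symmetrized product. The unique mild solution of \eqref{uinf} is almost surely global; see \cite[Theorem 4.1]{ZZ17} or \cite{HR}. Since $\bar v_0\in H^1$, parabolic regularity gives $u^\infty\in C([0,T];H^{1/2})$.

\begin{Thm}[Eddy viscosity]\label{thm:weak}
Assume \eqref{H1}, \eqref{H2} and $\sigma_N^2\log N\to\beta\in[0,\infty)$. Then
\[
\sup_{t\le T}\|v_N-O_N-v^\beta\|\longrightarrow0\quad\text{in probability.}
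\]
Moreover $v_N\to v^\beta$ in $C([0,T];H^{-\alpha})$, in probability, for every $\alpha>0$.
\end{Thm}

\begin{Thm}[Collapse to two dimensions]\label{thm:strong}
Assume \eqref{H1}, \eqref{H2}, $\sigma_N^2\log N\to\infty$ and $\sigma_N\to\sigma\ge0$. Then, in probability and for every $\alpha>0$,
\[
\bar v_N\to v^\infty\ \text{ in }C([0,T];H^{-\alpha}),\qquad\tilde v_N\to0\ \text{ in }L^2(0,T;V').
\]
\end{Thm}

\begin{Rmk}
Every bounded sequence of amplitudes has a subsequence covered by one of the theorems. The limits do not depend on the admissible truncation. The unperturbed PEs appear only for $\beta=0$, and white noise survives only for $\sigma>0$. In Theorem~\ref{thm:strong} the limit does not depend on $\tilde v_0$.
\end{Rmk}

\subsection{Scales and Conventions}

We use two intermediate scales,
\[
L=\lceil\ell^{a_1}\rceil,\qquad\Lambda=L^{a_2}.
\]
First $a_1$ and then $a_2$ will be chosen large. Exponents denoted by $C$ may change from line to line, but they never depend on $N$, $a_1$ or $a_2$. In expressions such as $\ell^{C\delta}$, the constant $C$ is absolute. We write $\varrho$ for any quantity bounded by $L^C\Lambda^{-1/6}$. The integer $N$ is always large, and ``with high probability'' (w.h.p.) means with probability tending to one. By \eqref{H1} we may assume that
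\[
L\ge\ell^3,\qquad M_N(k)\le\ell^{\gamma+1}\le L/2\ \text{ for all }k,\qquad M_N(k)+\log\Lambda\le3\ell^\delta\ \text{ for }|k|\le\Lambda .
\]

We write $F_k$ for the horizontal Fourier coefficients of $F$, and $|k|_+=1+|k|$. We split
\[
O_N=Z_0+Z_1+Z,\qquad G=Z_1+Z,
\]
where $Z_0$, $Z_1$ and $Z$ carry the frequencies $|k|\le L$, $L<|k|\le\Lambda$ and $|k|>\Lambda$ respectively. Let $H_L$ be the span of the modes with $|k|\le L$ and $m\le2L$. Let $(e_j)$ be a real orthonormal basis of $H_L$ made of trigonometric eigenfunctions. Finally,
\[
\lambda=\frac{\sigma_N^2}4\sum_{\Lambda<|k|\le N}|k|^{-2}=\Big(\frac\pi2+o(1)\Big)\sigma_N^2\log N .
\]

\section{The Eddy Viscosity Operator}
\label{sec:eddy}

We first define the operator $\cK_N$ that describes the mean effect of $Z$ on the large scales. Its origin is explained in Section~\ref{sec:means}. For $m\ge1$ let
\[
\psi_m=\int_0^zc_m=\frac{\sqrt2}{m}\sin mz,\qquad\kappa_M=\sum_{m=1}^M\psi_m^2,
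\]
and for scalar functions $\varphi,\varphi^\sharp$ of $z$ let
\[
d_m(\varphi,\varphi^\sharp)=\av{\psi_m\varphi}\av{\psi_m\varphi^\sharp}+\Big\langle c_m\varphi^\sharp\int_0^z\big(\psi_m\varphi-\av{\psi_m\varphi}\big)\Big\rangle .
\]
For $k\neq0$, with $\hat k=k/|k|$, and vector profiles $U(z),U^\sharp(z)$, set
\begin{equation}\label{qk}
q_k(U,U^\sharp)=\av{\kappa_{M_N(k)}\,\pz U\cdot\pz U^\sharp}-2\sum_{m=1}^{M_N(k)}d_m(\hat k\cdot\pz U,\hat k\cdot\pz U^\sharp).
\end{equation}
The first term is the usual effect of random transport, and the second is the back-reaction. We define
\[
(\cK_Nu,u^\sharp)=\frac{\sigma_N^2}4\sum_{\Lambda<|k|\le N}|k|^{-2}\int_{\TT^2}q_k\big(u(x,\cdot),u^\sharp(x,\cdot)\big)\,dx .
\]
Both $\cK_N$ and $\cK_N^*$ preserve horizontal frequencies, vanish on barotropic fields and have baroclinic range. They shift vertical frequencies by at most $2\max M_N\le L$.

\begin{Lem}\label{lem:K}
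We have $\sum_{m\ge1}d_m=0$, and
\[
\big|((\cK_N-\lambda\cK)u,u^\sharp)\big|\lesssim\eta_N\|\pz u\|\,\|\pz u^\sharp\| .
\]
\end{Lem}
\begin{proof}
Let $\mathsf h(z,z')=\mathbf 1_{z'<z}-z/\pi$, so that $\int_0^z(g-\av g)=\int_0^\pi\mathsf h(z,z')g(z')\,dz'$. The cosine expansion of $\mathsf h(z,\cdot)$ and Parseval's identity give
\[
\sum_{m\ge1}\psi_m(z)c_m(z')=\pi\mathsf h(z,z'),\qquad\sum_{m\ge1}\psi_m(z)\psi_m(z')=\pi\min(z,z')-zz'=:Q(z,z'),
\]
the first series converging in $L^2$. In particular $\kappa_\infty=\kappa$. Hence
\[
\sum_{m\ge1}d_m(\varphi,\varphi^\sharp)=\int_0^\pi\!\!\int_0^\pi\varphi^\sharp(z)\varphi(z')\big[\pi^{-2}Q(z,z')+\mathsf h(z,z')\mathsf h(z',z)\big]\,dz\,dz' .
\]
For $z'<z$ we have $\mathsf h(z,z')\mathsf h(z',z)=-\pi^{-2}z'(\pi-z)=-\pi^{-2}Q(z,z')$. By symmetry the bracket vanishes identically.

It remains to bound the tails. Clearly $0\le\kappa-\kappa_M\le2/M$. An integration by parts gives
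\[
|d_m(\varphi,\varphi^\sharp)|\lesssim m^{-2}\|\varphi\|\,\|\varphi^\sharp\|+m^{-1}\|\varphi\|\,\Big\|\int_0^zc_m\varphi^\sharp\Big\|,
\]
and $\sum_m\|\int_0^zc_m\varphi^\sharp\|^2\le\pi^2\|\varphi^\sharp\|^2$ by Bessel's inequality. Thus $\sum_{m>M}|d_m|\lesssim M^{-1/2}\|\varphi\|\|\varphi^\sharp\|$. Summing over $k$ completes the proof.
\end{proof}

The eddy viscosity will act only through a smooth cutoff onto $H_L$. Let
\[
\theta_m=\tfrac\pi2\min\{1,(m-L)_+/L\},
\]
and let $J$ multiply the mode $(k,m)$ by $\mathbf 1_{|k|\le L}\cos^2\theta_m$. Note that
\begin{equation}\label{high}
\|(1-J)u\|\le L^{-1}\|u\|_1 .
\end{equation}

\begin{Lem}\label{lem:coer}
For $u\in V$,
\[
(\cK_NJu,u)+(\cK_N(1-J)u,Ju)\ge\lambda\|\tilde u\|^2-C(\eta_N+\lambda/L)\|u\|_1^2 .
\]
\end{Lem}
\begin{proof}
By Lemma~\ref{lem:K} we may replace $\cK_N$ by $\lambda\cK$. The left side then equals $\lambda(\cK Ju,Ju)+2\lambda(\cK Ju,(1-J)u)$. After an affine change of variable, $\cK$ is the Legendre operator, with eigenvalues $n(n+1)$. Therefore
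\[
(\cK Ju,Ju)\ge2\|J\tilde u\|^2\ge\|\tilde u\|^2-2L^{-2}\|u\|_1^2 .
\]
For the cross term, fix $|k|\le L$ and write $\pz u_k=\sum_m\rho_m\sqrt2\sin mz$. The matrix $\kappa_{mn}=2\av{\kappa\sin mz\sin nz}$ is nonnegative definite and satisfies $|\kappa_{mn}|\lesssim(1+|m-n|)^{-2}$. The contribution of $k$ to $2(\cK Ju,(1-J)u)$ is
\[
\sum_{m,n}\kappa_{mn}\,\rho_m\cdot\overline{\rho_n}\,\Big[\tfrac12\sin2\theta_m\sin2\theta_n+\sin^2(\theta_m-\theta_n)\Big],
\]
where the bar denotes complex conjugation. The first part is nonnegative. By Schur's test the second is at most $CL^{-1}\sum|\rho_m|^2$ in absolute value, since $\sum_{n\geq0}(1+n)^{-2}\min(1,n^2/L^2)\lesssim L^{-1}$.
\end{proof}

\section{The Correctors}
\label{sec:corr}

Define
\begin{gather*}
Y(t)=-\int_0^te^{-(t-\theta)A}\big(B(G)-B(Z_1)\big)(\theta)\,d\theta,\\
\chi_j(t)=-\int_0^te^{-(t-\theta)A}\cL_{Z(\theta)}e_j\,d\theta,\qquad
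\chi_j^*(t)=\int_t^\infty e^{-(\theta-t)A}\cL^*_{Z(\theta)}e_j\,d\theta .
\end{gather*}
The fields $\chi_j$ and $\chi_j^*$ contain only horizontal frequencies larger than $\Lambda/2$. We write $P^>$ for the projection onto these frequencies. The backward corrector $\chi_j^*$ is not adapted. This is harmless, because it will only be used pathwise.

\begin{Prop}\label{prop:corr}
W.h.p.\ the following bounds hold on $[0,T]$, for all $j$.
\begin{itemize}
\item[(i)] $\sup_t(\|Z\|_*+\|Z_1\|_*)+\|B(Z_1)\|_{L^2V'}\le\ell^C$.
\item[(ii)] For $F\in\{Y,\chi_j,\chi_j^*\}$, we have $\sup_t\|F\|_{L^\infty}\le L^C\Lambda^{-1}$ and $\|F\|_{L^2V}\le L^C$.
\item[(iii)] $\|\cL_GY\|_{L^2V'}\le\ell^CL^{-1}$ and $\|P^>\cL_GY\|_{L^2V'}\le\varrho$.
\item[(iv)] The four fields
\[
\cL_Z\chi_j-\cK_Ne_j,\qquad\cL_Z^*\chi_j^*+\cK_N^*e_j,\qquad\cL_{Z_1}\chi_j,\qquad\cL_{Z_1}^*\chi_j^*
\]
are bounded by $\varrho$ in $L^2V'$, and $\|(B(Z_1),\chi_j^*)\|_{L^2(0,T)}\le\varrho$.
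\end{itemize}
\end{Prop}

The proof occupies the next two subsections. It is enough to bound second moments. Indeed, there are only $O(L^3)$ indices $j$, so the integral bounds follow from Markov's inequality. The supremum bounds follow from Lemma~\ref{lem:sup} with $R=3N$; the time increments required there are clearly polynomial in $N$.

\subsection{The Variances}

The fields $G$, $Y$ and $\cL_GY$ have degree at most $3\ell^{\gamma+1}$ in $z$. Those built from $\chi_j$ or $\chi_j^*$ have degree at most $3L$. Vertical derivatives, and changes of norm in $z$, thus cost a factor $D$. Here $D$ stands for $\ell^C$ in the first case and for $L^C$ in the second. By linearity we may take $e_j=U(z)e^{il\cdot x}$. By translation invariance, distinct Fourier coefficients of each field are then uncorrelated.

We use two elementary facts. The interaction of the frequencies $k$ and $q$ through $B$, $\cL$ or $\cL^*$ has a coefficient bounded by $D(|k|_++|q|_+)$. Moreover,
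\begin{equation}\label{cov}
\big|\E[G_k(t)\otimes G_{-k}(t')]\big|\le D|k|^{-2}e^{-|k|^2|t-t'|} .
\end{equation}

The covariance in \eqref{cov} is real and even in $k$, while the interaction of $k$ with $-k$ is odd in $k$. Hence $B(G)$ and $B(Z_1)$ have mean zero. By Wick's formula,
\begin{equation}\label{BZ}
\E|B(Z_1)_q|^2\le D\sum_{k+k'=q}\frac{(|k|+|k'|)^2}{|k|^2|k'|^2}\le D .
\end{equation}
Together with \eqref{cov}, this gives (i).

In $Y_q$ only the pairs $k+k'=q$ with $\max(|k|,|k'|)>\Lambda$ occur. The two time integrations produce a factor $|q|_+^{-2}(|k|^2+|k'|^2)^{-1}$. Hence $\E|Y_q|^2\le D|q|_+^{-2}\sum|k|^{-2}|k'|^{-2}$, and in this sum $\max(|k|,|k'|)\gtrsim\Lambda+|q|$. For $\chi_j$ and $\chi_j^*$, \eqref{cov} directly gives the bound $D|q|^{-4}\mathbf 1_{|q|>\Lambda/2}$. In all three cases,
\begin{equation}\label{Fq}
\E|F_q|^2\le D\,|q|_+^{-2}(\Lambda+|q|)^{-2},\qquad F\in\{Y,\chi_j,\chi_j^*\} .
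\end{equation}
Summing over $|q|\le2N$ yields (ii). Since $Z_1$ is independent of $\chi_j^*$, \eqref{BZ} and \eqref{Fq} also give $\E|(B(Z_1),\chi_j^*)|^2\le D\Lambda^{-2}$.

Now apply $\cL_{G'}$ or $\cL_{G'}^*$, with $G'=Z$ or $Z_1$, to one of the fields $F$. Consider the component of the result in the highest Wiener chaos. Its coefficient at frequency $n$ has variance at most
\[
D\sum_{k+q=n}\frac{(|k|+|q|_+)^2}{|k|^2|q|_+^2(\Lambda+|q|)^2}\le D\Lambda^{-2}\sum_{k+q=n}\big(|k|^{-2}+|q|_+^{-2}\big)\le D\Lambda^{-2}.
\]
Since $\sum_{|n|\le3N}|n|_+^{-2}\lesssim\ell$, this component has squared $V'$ norm at most $D\Lambda^{-2}$ in expectation.

For $F=Y$ there is also a component in the first chaos. It arises by contracting the outer factor $G_k$ with an inner factor $G_{-k}$. This leaves $G_n$, with $|n|>L$, and the intermediate frequency is $q=n-k$. The $L^2(\Omega)$ norm of the $n$-th coefficient is at most
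\[
D\sum_k\frac{(|k|+|q|)(|k|+|n|)}{|k|^2(|k|^2+|q|^2)}\cdot\frac1{|n|}\le\frac D{|n|}.
\]
The squared $V'$ norm is therefore at most $D\sum_{|n|>L}|n|^{-4}\le DL^{-2}$ in expectation. After applying $P^>$ it is at most $D\Lambda^{-2}$. This proves (iii).

For $F=\chi_j,\chi_j^*$ only the expectation remains. It vanishes when $G'=Z_1$, by independence. We next compute it for $G'=Z$.

\subsection{The Expectations}
\label{sec:means}

Let $Z^{\rm st}$ be the stationary version of $Z$. For normalized modes $e,e^\sharp$ with horizontal frequency at most $L$ and vertical frequency at most $3L$, put
\[
\mathfrak m(e,e^\sharp)=-\int_0^\infty\E\big(e^{-\theta A}\cL_{Z^{\rm st}(0)}e,\ \cL^*_{Z^{\rm st}(\theta)}e^\sharp\big)\,d\theta .
\]
A mode of $Z$ with eigenvalue $\mu>\Lambda^2$ has covariance $\sigma_N^2(2\mu)^{-1}(e^{-\mu|t-t'|}-e^{-\mu(t+t')})$. Hence, for $t\ge\Lambda^{-1}$ and up to errors $O(L^Ce^{-\Lambda/4})$,
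\[
\E(\cL_Z\chi_j,e^\sharp)=\mathfrak m(e_j,e^\sharp),\qquad\E(\cL_Z^*\chi_j^*,e^\sharp)=-\mathfrak m(e^\sharp,e_j).
\]
For $t\le\Lambda^{-1}$ these expectations are $O(L^C)$, which contributes $\varrho$ in $L^2(0,T)$. The fields $\E\cL_Z\chi_j$, $\E\cL_Z^*\chi_j^*$, $\cK_Ne_j$ and $\cK_N^*e_j$ all lie in the span of the modes $e^\sharp$ just described. So (iv) follows once we show that
\begin{equation}\label{mK}
\mathfrak m(e,e^\sharp)=(\cK_Ne,e^\sharp)+O(L^C\Lambda^{-1}).
\end{equation}

We extend all pairings bilinearly, and take $e=Ue^{il\cdot x}$ and $e^\sharp=U^\sharp e^{-il\cdot x}$. At frequency $k$, the field $Z^{\rm st}$ is a sum of uncorrelated Ornstein-Uhlenbeck amplitudes multiplied by the profiles
\[
\zeta=c_m\hat k\quad(1\le m\le M_N(k)),\qquad\zeta=c_m\hat k^\perp\quad(0\le m\le M_N(k)).
\]
We keep only the leading order in $|k|$. Every term that we drop has relative size $L^C/|k|$ in a sum whose $k$-th term is $O(L^C|k|^{-2})$. The total error is thus $O(L^C\Lambda^{-1})$.

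To leading order, all eigenvalues involved equal $|k|^2$, and
\[
\cL_{\zeta e^{ik\cdot x}}e=i|k|\,e^{i(k+l)\cdot x}\,\mathsf T\zeta,\qquad\mathsf T\zeta=\Pi_{\hat k}\Big[(\hat k\cdot U)\zeta-\Big(\int_0^z\hat k\cdot\zeta\Big)\pz U\Big],
\]
where $\Pi_{\hat k}g=g-\av{\hat k\cdot g}\hat k$. Also $(\cL_Z\chi,e^\sharp)=-(w(Z)\chi+w(\chi)Z,\pz e^\sharp)$ to leading order. The vertical velocity contributes the factor $-i|k|\int_0^z\hat k\cdot$ on $\chi$, and the opposite factor on the mode $-k$ of $Z$. The time integral equals $\int_0^\infty\sigma_N^2(2|k|^2)^{-1}e^{-2|k|^2\theta}d\theta=\sigma_N^2/(4|k|^4)$. Therefore the contribution of $k$ to $\mathfrak m(e,e^\sharp)$ is
\begin{equation}\label{kterm}
\frac{\sigma_N^2}{4|k|^2}\sum_\zeta\Big\langle\Big[\Big(\int_0^z\hat k\cdot\mathsf T\zeta\Big)\zeta-\Big(\int_0^z\hat k\cdot\zeta\Big)\mathsf T\zeta\Big]\cdot\pz U^\sharp\Big\rangle .
\end{equation}

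The profiles $c_m\hat k^\perp$ contribute zero. For $\zeta=c_m\hat k$, set $U_\parallel=\hat k\cdot U$ and $g=\psi_m\pz U_\parallel$. Since $\av{U_\parallel c_m}=-\av g$, we have
\[
\mathsf T\zeta=-g_1\hat k-\psi_m(\hat k^\perp\cdot\pz U)\hat k^\perp,\qquad g_1=g-U_\parallel c_m-2\av g .
\]
An integration by parts gives $\int_0^zg_1=2\int_0^z(g-\av g)-U_\parallel\psi_m$. Consequently
\[
\psi_mg_1-c_m\int_0^zg_1=\psi_m^2\,\pz U_\parallel-2\psi_m\av g-2c_m\int_0^z(g-\av g).
\]
The term $\zeta=c_m\hat k$ of the sum in \eqref{kterm} is thus
\[
\av{\psi_m^2\,\pz U\cdot\pz U^\sharp}-2d_m(\hat k\cdot\pz U,\hat k\cdot\pz U^\sharp).
\]
Comparing with \eqref{qk}, we obtain \eqref{mK}. This completes the proof of Proposition~\ref{prop:corr}.\qed

\section{An Energy Inequality for the Remainder}
\label{sec:energy}

We compare the large scales of $v_N$ with a reference process. It will be chosen differently for the two theorems.

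\begin{Def}\label{def:ref}
A \emph{reference process with residual $f$} is a process $X$ with values in $H_L$ such that
\begin{equation}\label{ref}
d(X-Z_0)+\big(A(X-Z_0)+\cK_NX\big)\,dt=f\,dt,
\end{equation}
and such that w.h.p.\ $\|X\|_{C^{1/3}([0,T];H)}+\|f\|_{L^2V'}\le L^C$.
\end{Def}

In other words, $X$ is driven by the part of the noise with $|k|\le L$. The residual contains only these horizontal frequencies.

For a path $y$ in $H_L$, let $y_j=(y,e_j)$, and let
\[
y^\eps(t)=\eps^{-1}\int_{t-\eps}^ty(\theta\vee0)\,d\theta,\qquad\eps=\Lambda^{-1/2}.
\]
Given $X$, we define successively
\[
s=X+J(v_N-G-Y-X),\qquad\Phi=Y+\sum_js_j^\eps\chi_j,\qquad\Xi=X+Z_1,
\]
and finally the remainder $u$ by
\begin{equation}\label{decomp}
v_N=Z+\Xi+\Phi+u .
\end{equation}
Since $J\chi_j=0$, we have $s=X+Ju$. Also $u(0)=v_0-X(0)$. Let
\[
\tau=T\wedge\inf\Big\{t\ge0:\ \|u(t)\|^2+\int_0^t\|u\|_1^2\ge\ell\Big\}.
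\]

\begin{Prop}\label{prop:energy}
Let $a_1$, and then $a_2$, be sufficiently large. W.h.p.\ the following hold on $[0,\tau]$.
\begin{itemize}
\item[(i)] $\|\Phi\|_{L^\infty}\le\ell^{-2}$.
\item[(ii)] For $r=u$, and also for $r=\tilde u$, there is an absolutely continuous function $\mathfrak e$ with $|\mathfrak e|\le\ell^{-2}$ such that
\begin{equation}\label{main}
\frac d{dt}\big(\|r\|^2+\mathfrak e\big)+\|r\|_1^2+2\lambda\|\tilde u\|^2+2\big(B(\Xi+u)+f,\,r\big)\le0 .
\end{equation}
\item[(iii)] The barotropic part satisfies
\begin{equation}\label{baro}
\partial_t\bar u+A\bar u+\Pi\nabla\cdot\av{(\Xi+u)\otimes(\Xi+u)}+\bar f=R_0,\qquad\|R_0\|_{L^2(0,\tau;V')}\le\ell^{-2}.
\end{equation}
\end{itemize}
\end{Prop}

The point is that $Z$ has disappeared, leaving only the damping term $2\lambda\|\tilde u\|^2$. The rest of the section proves this proposition. We work pathwise, on the event where the bounds of Proposition~\ref{prop:corr} and Definition~\ref{def:ref} hold. All time norms are taken on $[0,\tau]$.

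\subsection{Preliminary Bounds}

By the definition of $\tau$ we have $\|s\|\le L^C$. Proposition~\ref{prop:corr}(ii) then gives
\begin{equation}\label{Phi}
\sup_t\|\Phi\|_{L^\infty}\le\varrho,\qquad\|\Phi\|_{L^2V}\le L^C .
\end{equation}
The noise cancels in $u$. From \eqref{SPE}, \eqref{ref} and the equations for the correctors,
\begin{equation}\label{u0}
\partial_tu+Au=-\cL_G(X+u+\Phi)-B(X+u+\Phi)-B(Z_1)+\cL_Zs^\eps-\sum_j\dot s_j^\eps\chi_j+\cK_NX-f .
\end{equation}
Apply $J$, which annihilates $\cL_Zs^\eps$ and $\chi_j$. We bound the term $\cL_G$ by \eqref{b1}, and we use $|b(a,a,e_j)|\le L^C\|a\|\|a\|_1$, a consequence of \eqref{b2}. This gives $\|\partial_tJu\|_{L^2H}\le L^C$. Hence each path $y\in\{s,Ju,J\tilde u\}$ has $C^{1/3}$ norm at most $L^C$, and so
\begin{equation}\label{moll}
\|y-y^\eps\|_1\le\varrho,\qquad\|\dot y^\eps\|\le L^C\Lambda^{1/2}.
\end{equation}

\subsection{The Equation for the Remainder}

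Put $h=(1-J)u$, so that $X+u=s+h$. In \eqref{u0} we use the identities
\begin{gather*}
B(Z_1)+\cL_{Z_1}(X+u)+B(X+u)=B(\Xi+u),\\
\cL_G\Phi=\cL_GY+\cK_Ns^\eps+\sum_js_j^\eps(\cL_G\chi_j-\cK_Ne_j).
\end{gather*}
We find
\begin{equation}\label{ueq}
\partial_tu+Au+\cK_NJu+\cL_Zh+B(\Xi+u)+f=R,
\end{equation}
where
\[
R=-\cL_GY+(\cK_N-\cL_Z)(s-s^\eps)-\sum_js_j^\eps(\cL_G\chi_j-\cK_Ne_j)-\sum_j\dot s_j^\eps\chi_j-\cL_\Phi(X+u)-B(\Phi).
\]
Every term of $R$ except the first is bounded by $\varrho$ in $L^2V'$. This follows from \eqref{b1}, \eqref{Phi}, \eqref{moll} and Proposition~\ref{prop:corr}. Together with Proposition~\ref{prop:corr}(iii), we obtain
\begin{equation}\label{R}
\|R\|_{L^2V'}\le\ell^CL^{-1}+\varrho,\qquad\|P^>R\|_{L^2V'}\le\varrho .
\end{equation}

Now take the barotropic part of \eqref{ueq}. That of $\cK_NJu$ is zero. That of $\cL_Zh$ is $2\Pi\nabla\cdot\av{Z\otimes_sh}$, whose $V'$ norm is at most $\ell^CL^{-1}\|u\|_1$ by \eqref{high}. This gives \eqref{baro}, with $\|R_0\|_{L^2V'}\le\ell^CL^{-1}+\varrho$.

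\subsection{The Backward Corrector}

Let $r=u$ or $r=\tilde u$, and let $y=Jr$. When we test \eqref{ueq} with $r$, the term $(\cL_Zh,y)$ is not small. We claim that
\begin{equation}\label{dual}
\Big|\int_0^t\big[(\cL_Zh,y)-(\cK_Nh,y)\big]\,d\theta\Big|\le\varrho\qquad\text{for all }t\le\tau .
\end{equation}

By \eqref{b1} and \eqref{moll} we may replace $y$ by $y^\eps$. Set $\Psi=\sum_jy_j^\eps\chi_j^*$. Then $\Psi=P^>\Psi$, $\|\Psi\|_{L^\infty}\le\varrho$ and $\|\Psi\|_{L^2V}\le L^C$. We have $(-\partial_t+A)\chi_j^*=\cL_Z^*e_j$, and $(\cL_ZJu,y^\eps)=0$ by the frequency supports. Therefore
\[
(\cL_Zh,y^\eps)=-\frac d{dt}(u,\Psi)+\sum_j\dot y_j^\eps\,(u,\chi_j^*)+(\partial_tu+Au,\Psi).
\]
The time integrals of the first two terms on the right are bounded by $\varrho$. For the third we use \eqref{ueq}. The terms $\cK_NJu$ and $f$ are orthogonal to $\Psi$, so
\[
(\partial_tu+Au,\Psi)=-(h,\cL_Z^*\Psi)-(X+u,\cL_{Z_1}^*\Psi)-(B(Z_1),\Psi)-(B(X+u),\Psi)+(P^>R,\Psi).
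\]
By Proposition~\ref{prop:corr}(iv), the first term equals $(\cK_Nh,y^\eps)$ up to $\varrho$ in $L^1(0,\tau)$. By the same item, the second and third terms are bounded by $\varrho$ in $L^1(0,\tau)$. The fourth is at most $C\|\Psi\|_{L^\infty}\|X+u\|_1^2$, by \eqref{b1}. The last is controlled by \eqref{R}. This proves \eqref{dual}.

\subsection{Conclusion}

Test \eqref{ueq} with $r=y+(1-J)r$, and consider $(\cL_Zh,(1-J)r)$. By antisymmetry it equals $b(h,Z,h)$ if $r=u$, and $b(h,Z,\tilde h)+(Z\cdot\nabla\bar h,\tilde h)$ if $r=\tilde u$. By \eqref{b2} and \eqref{high}, both are bounded by $\ell^CL^{-1}\|u\|_1^2$. Now use \eqref{R}, \eqref{dual} and the definition of $\tau$, and recall that $\cK_N$ ignores barotropic parts. We obtain
\[
\frac12\frac d{dt}\big(\|r\|^2+\mathfrak e\big)+\|r\|_1^2+(\cK_NJr,r)+(\cK_N(1-J)r,Jr)+(B(\Xi+u)+f,r)=0,
\]
with $|\mathfrak e|\le\ell^CL^{-1}+\varrho$. Since $\eta_N+\lambda/L\to0$, Lemma~\ref{lem:coer} gives \eqref{main}. Finally we choose $a_1$, and then $a_2$, so that each of the finitely many errors $\ell^CL^{-1}+\varrho$ is at most $\ell^{-2}$. This completes the proof of Proposition~\ref{prop:energy}.\qed

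\section{The Passage to the Limit}
\label{sec:limit}

\subsection{The Gaussian Part of the Reference Process}

Let $P_L$ be the projection onto the modes with $|k|\le L$ and $m\le L$. For $\lambda'\in\{0,\lambda\}$ define
\[
X^e(t)=\sigma_N\int_0^te^{-(t-\theta)(A+\lambda'\cK)}P_L\Pi_N\,dW,\qquad X^g=P_LX^e,\qquad\Xi^g=X^g+Z_1 .
\]
When $\lambda'=0$ we simply have $X^g=Z_0$.

\begin{Lem}\label{lem:gauss}
The process $X^g$ is a reference process. Its residual $f^g$ is baroclinic, and w.h.p.
\[
\sup_{t\le T}\|\Xi^g\|_*+\|B(\Xi^g)\|_{L^4V'}\le\sigma_N\ell^{C\delta},\qquad\|f^g\|_{L^4V'}\le(1+\lambda-\lambda')\sigma_N\ell^{C\delta}.
\]
If $\lambda'=\lambda$, then in addition $\E\|\tilde\Xi^g_k\|_{L^2_z}^2\le\sigma_N^2\ell^{C\delta}(|k|^2+\lambda)^{-1}$.
\end{Lem}
\begin{proof}
At frequency $k$ the semigroup acts as $e^{-|k|^2t}S(t)$, where $S$ is the semigroup of Lemma~\ref{lem:S}. Only modes with $m\le3\ell^\delta$ are forced. That lemma and the It\^o isometry give
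\[
\sup_z\E\big(|\Xi^g_k|^2+|\pz\Xi^g_k|^2\big)\le\sigma_N^2\ell^{C\delta}|k|_+^{-2},\qquad\E\|X^e\|_{L^2_xH^2_z}^2\le(1+\lambda')^2\sigma_N^2\ell^{C\delta}.
\]
They also give the last assertion; for $|k|>L$ note that $|k|^2\ge\lambda$.

The drift of $X^g$ is $-AX^g-\lambda'P_L\cK X^e$. It is bounded by $L^C$ in $L^2H$, so the required H\"older bound holds. The bound for $\|\Xi^g\|_*$ follows from Lemma~\ref{lem:sup}, applied to $\Xi^g/\sigma_N$ and its vertical derivative with $R=\Lambda$. As in \eqref{BZ}, $B(\Xi^g)$ is centered, and its Fourier coefficients have variance at most $\sigma_N^4\ell^{C\delta}$. They vanish for $|q|>2\Lambda$. This and hypercontractivity give the bound for $B(\Xi^g)$. Finally,
\[
f^g=(\cK_N-\lambda'\cK)X^g+\lambda'\cK(P_L-1)X^e+\lambda'(1-P_L)\cK X^e .
\]
The $V'$ norm of the first term is $O((\eta_N+\lambda-\lambda')\|\pz X^g\|)$. That of the other two is $O(\lambda'L^{-1}\|X^e\|_{L^2_xH^2_z})$, and $L\ge\ell^3$.
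\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}

Here $\lambda\to\frac\pi2\beta$ and $\sigma_N\ell^{C\delta}\to0$. Take $\lambda'=0$ and $X=Z_0+P_Lv^\beta$. This is a reference process, with
\[
f=f^g+\cK_NP_Lv^\beta-\tfrac\pi2\beta P_L\cK v^\beta-P_LB(v^\beta),\qquad\Xi=\Xi^g+P_Lv^\beta .
\]
We have $P_Lv^\beta\to v^\beta$ in $C([0,T];V)\cap L^2(0,T;D(A))$, and $D(A)\subset L^\infty$. By \eqref{b1} and Lemmas~\ref{lem:K} and \ref{lem:gauss}, it follows that
\[
\|B(\Xi)+f\|_{L^2V'}\to0\quad\text{in probability.}
\]

We apply \eqref{main} with $r=u$. By antisymmetry, $(B(\Xi+u),u)=(B(\Xi),u)+b(u,\Xi,u)$. By \eqref{b2}, \eqref{lady} and the usual Sobolev inequalities,
\[
|b(u,\Xi,u)|\lesssim\|\Xi^g\|_*\|u\|\,\|u\|_1+\|v^\beta\|_1^{1/2}\|v^\beta\|_2^{1/2}\|u\|^{1/2}\|u\|_1^{3/2}.
\]
Hence, w.h.p.\ on $[0,\tau]$,
\[
\frac d{dt}\big(\|u\|^2+\mathfrak e\big)+\frac12\|u\|_1^2\lesssim\big(1+\|v^\beta\|_1^2\|v^\beta\|_2^2\big)\|u\|^2+\|B(\Xi)+f\|_{-1}^2 .
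\]
Since $u(0)=(1-P_L)v_0\to0$, Gronwall's lemma shows that $\sup_{[0,\tau]}\|u\|^2+\int_0^\tau\|u\|_1^2\to0$ in probability. In particular $\tau=T$ w.h.p. The first assertion follows, because
\[
v_N-O_N-v^\beta=\Phi+u+(P_L-1)v^\beta .
\]

For the second, recall that a standard Ornstein-Uhlenbeck process with rate $\mu\ge1$, started at zero, has maximal second moment $O(\mu^{-1}\log(2+\mu))$ on $[0,T]$. With \eqref{H1} this gives $\E\sup_{t\le T}\|O_N\|_{-\alpha}^2\lesssim\sigma_N^2\ell^{2\delta}\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:strong}}

Now $\lambda\to\infty$. We write $\Gamma$ for any quantity bounded by $\lambda^{C\delta}$. Then $\sigma_N\ell^{C\delta}\le\Gamma$. This is clear if $\lambda\ge\ell^{1/2}$, and otherwise $\sigma_N\lesssim\ell^{-1/4}$. Since $\delta$ is small, each of the finitely many quantities $\Gamma$ below is $o(\lambda^{1/10})$.

Take $\lambda'=\lambda$. Let $v_0^\circ$ be the projection of $\tilde v_0$ onto the modes with $|k|,m\le\log\lambda$, and set
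\[
X=X^g+X^0,\qquad X^0=P_Le^{-t(A+\lambda\cK)}v_0^\circ .
\]
By Lemma~\ref{lem:S}, $\|X^0\|_*+\|X^0\|_1\le\Gamma$ and $\|X^0(t)\|\le e^{-2\lambda t}\|v_0\|$. The residual of $X^0$ is estimated in the same way as $f^g$. Hence $X$ is a reference process with $\bar f=0$, and by \eqref{b1} we have w.h.p.
\begin{equation}\label{Xi}
\sup_{t\le T}\|\Xi\|_*+\|B(\Xi)+f\|_{L^4V'}\le\Gamma .
\end{equation}
The barotropic part $\bar\Xi$ is the 2D stochastic convolution truncated at $\Lambda$, so \eqref{wick} applies to it. Put
\[
r=\tilde u,\qquad E=\|r\|^2,\qquad\omega=\bar u-u^\infty .
\]
Then $E(0)=\|\tilde v_0-v_0^\circ\|^2\to0$ and $\omega(0)=0$.

Fix $K\ge1$ and restrict to the event
\[
\sup_{t\le T}\big(\|u^\infty\|_{1/2}+\|\bar\Xi\|_{\cC^{-1/8}}\big)\le K .
\]
By \eqref{wick}, its probability is close to one for large $K$, uniformly in large $N$. Constants below may depend on $K$, and $o(1)$ denotes convergence to zero in probability on this event. Let $c_K\le1$ be a small constant, to be chosen. Let $\tau'$ be the first time at which
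\[
\|\omega\|_{L^4(0,t;H^{1/2})}=c_K\qquad\text{or}\qquad\mathcal N(t):=\int_0^t\|r\|^2\|r\|_1^2=1,
\]
and set $\tau'=\tau$ if this does not happen before $\tau$. In Steps 1--3 we work on $[0,\tau']$.

\paragraph{Step 1: A rough bound for the barotropic part.}
Since $H^{1/2}(\TT^2)\subset L^4$, we have $\|\bar u\|_{L^4L^4}\lesssim1$. By \eqref{lady} and \eqref{Xi}, the tensor $\av{(\Xi+u)\otimes(\Xi+u)}$ is bounded by $\Gamma$ in $L^2L^2$. The energy estimate for the linear heat equation, applied to \eqref{baro}, gives
\begin{equation}\label{ubar}
\sup_{t\le\tau'}\|\bar u\|^2+\int_0^{\tau'}\|\bar u\|_1^2\le\Gamma .
\end{equation}

\paragraph{Step 2: Damping of the baroclinic part.}
By antisymmetry, and because $b(\bar u,\bar u,r)=0$,
\[
(B(\Xi+u),r)=(B(\Xi),r)+b(r,\Xi,r)+b(r,\bar u,r)-(\bar u\cdot\nabla r,\Xi)+(\Xi\cdot\nabla\bar u,r).
\]
We use \eqref{b2} for the second term. For the third, we integrate by parts in $x$ and use \eqref{lady}. The last four terms are then bounded, in order, by constant multiples of
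\[
\Gamma\|r\|\,\|r\|_1,\qquad\|\bar u\|_{L^4}\|r\|^{1/2}\|r\|_1^{3/2},\qquad\Gamma\|\bar u\|\,\|r\|_1,\qquad\Gamma\|\bar u\|_1\|r\| .
\]
Young's inequality and \eqref{main} now give
\begin{equation}\label{Eineq}
\frac d{dt}(E+\mathfrak e)+\frac12\|r\|_1^2+\lambda E\le C\|\bar u\|_{L^4}^4E+F_1+F_2,
\end{equation}
where $F_1=C\|B(\Xi)+f\|_{-1}^2+\Gamma\|\bar u\|^2$ and $F_2=\Gamma\lambda^{-1}\|\bar u\|_1^2$. By \eqref{Xi} and \eqref{ubar}, $\|F_1\|_{L^2}\le\Gamma$ and $\|F_2\|_{L^1}\le\Gamma\lambda^{-1}$.

We apply Gronwall's lemma to $E+\mathfrak e$, using $|\mathfrak e|\le\ell^{-2}\lesssim\lambda^{-2}$, and then integrate \eqref{Eineq}. This yields
\begin{equation}\label{Ebd}
E(t)\lesssim E(0)e^{-\lambda t}+\Gamma\lambda^{-1/2},\qquad\int_0^t\|r\|_1^2\lesssim E(0)+\Gamma\big(t^{1/2}+\lambda^{-1/2}\big).
\end{equation}
Integrating the second bound against $\lambda e^{-\lambda t}$ gives $\int_0^{\tau'}e^{-\lambda t}\|r\|_1^2\lesssim E(0)+\Gamma\lambda^{-1/2}$. Therefore
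\begin{equation}\label{Nsmall}
\mathcal N(\tau')\lesssim E(0)^2+\Gamma\lambda^{-1/2}=o(1),\qquad\|r\|_{L^2H}\le\Gamma\lambda^{-1/4}.
\end{equation}

\paragraph{Step 3: Stability of the barotropic part.}
Subtract \eqref{uinf} from \eqref{baro}. Expectations of homogeneous fields do not depend on $x$, so they disappear under the divergence. We obtain
\begin{equation}\label{omega}
\partial_t\omega+A\omega=-\Pi\nabla\cdot\big[\omega\otimes\omega+2\omega\otimes_s(u^\infty+\bar\Xi)+g_1+g_2\big]+R_0,
\end{equation}
where
\begin{align*}
g_1&=\big(\bar\Xi\otimes\bar\Xi-\E[\bar\Xi\otimes\bar\Xi]-\mathbb O\big)+2(\bar\Xi-O^\infty)\otimes_su^\infty+\big(\av{\tilde\Xi^g\otimes\tilde\Xi^g}-\E\av{\tilde\Xi^g\otimes\tilde\Xi^g}\big),\\
g_2&=\big\langle2\tilde\Xi^g\otimes_s(X^0+r)+(X^0+r)\otimes(X^0+r)\big\rangle .
\end{align*}
By \eqref{lady} and \eqref{Nsmall}, $\|g_2\|_{L^2L^2}\lesssim\Gamma\lambda^{-1/4}+\mathcal N(\tau')^{1/2}=o(1)$.

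We claim that $\|g_1\|_{L^4H^{-1/4}}=o(1)$. For the first two terms this follows from \eqref{wick} and the standard product estimate on $\TT^2$ (see \cite[Chapter 2]{BCD}),
\begin{equation}\label{prod}
\|ab\|_{H^{-1/4}}\lesssim\|a\|_{\cC^{-1/8}}\|b\|_{H^{1/2}} .
\end{equation}
By the last assertion of Lemma~\ref{lem:gauss}, the $q$-th coefficient of the third term has variance at most
\[
\Gamma\sum_{k+k'=q}\frac1{(|k|^2+\lambda)(|k'|^2+\lambda)}\le\Gamma\,\frac{\log(2+|q|)}{|q|^2+\lambda}.
\]
Its squared $H^{-1/4}$ norm therefore has expectation at most $\Gamma\lambda^{-1/5}$. The claim follows by hypercontractivity.

We now apply Duhamel's formula to \eqref{omega}. A forcing in $L^2V'$ produces a solution in $C_tH\cap L^2V\subset L^4H^{1/2}$. We use this for $g_2$, for $R_0$ and for $\omega\otimes\omega$, noting that $\|\omega\otimes\omega\|_{L^2L^2}\lesssim\|\omega\|_{L^4H^{1/2}}^2$. For the other terms we use \eqref{prod}, the inclusion $H^{1/2}\cdot H^{1/2}\subset L^2$, and the bound $\|e^{-tA}\|_{H^{-5/4}\to H^{1/2}}\lesssim t^{-7/8}$. The result is
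\[
\|\omega(t)\|_{1/2}\le CK\int_0^t(t-\theta)^{-7/8}\|\omega(\theta)\|_{1/2}\,d\theta+\rho(t),\qquad\|\rho\|_{L^4}\le C\|\omega\|^2_{L^4H^{1/2}}+o(1).
\]
Multiply by $e^{-\mu t}$, with $\mu$ large depending on $K$, and apply Young's convolution inequality. This gives
\[
\|\omega\|_{L^4H^{1/2}}\le C_K\|\omega\|^2_{L^4H^{1/2}}+o(1),
\]
where $C_K\ge1$ depends only on $K$ and $T$. With the choice $c_K=1/(2C_K)$ we conclude that $\|\omega\|_{L^4(0,\tau';H^{1/2})}=o(1)$.

\paragraph{Step 4: Conclusion.}
The last bound and \eqref{Nsmall} show that $\tau'=\tau$, outside an event of vanishing probability. By \eqref{ubar} and \eqref{Ebd} we then have $\sup_{[0,\tau]}\|u\|^2+\int_0^\tau\|u\|_1^2\le\Gamma<\ell$, and so $\tau=T$.

We return to \eqref{omega}. Since $\|e^{-tA}\|_{H^{-5/4}\to H}\lesssim t^{-5/8}$, and this function is in $L^{4/3}(0,T)$, we get $\sup_{t\le T}\|\omega\|=o(1)$. By \eqref{decomp},
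\[
\bar v_N=\bar O_N+u^\infty+\omega+\bar\Phi,\qquad\tilde v_N=\tilde Z+\tilde\Xi^g+X^0+\tilde\Phi+r .
\]
The first expression converges to $v^\infty$ in $C([0,T];H^{-\alpha})$, by \eqref{wick} and Proposition~\ref{prop:energy}(i). In the second, $\E\|Z\|_{-1}^2\le\ell^C\Lambda^{-2}$, and $\E\|\tilde\Xi^g\|_{-1}^2\le\Gamma\lambda^{-1}$ by Lemma~\ref{lem:gauss}. The last three terms tend to zero in $L^2(0,T;H)$. Letting $K\to\infty$ completes the proof of Theorem~\ref{thm:strong}.\qed

\appendix
\section{Appendix: Technical Complements}

\subsection{Suprema of Random Trigonometric Polynomials}

\begin{Lem}\label{lem:sup}
Let $F(t,x,z)$ be continuous in $t\in[0,T]$ and a trigonometric polynomial of degree at most $R$ in $(x,z)$. Suppose that its values lie in the sum of the Wiener chaoses of order at most two, and that
\[
\E|F(t,x,z)|^2\le\mathfrak a^2,\qquad\E|F(t,x,z)-F(t',x,z)|^2\le R^{C_0}|t-t'| .
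\]
Then, for $R\ge R_0(C_0,T)$, we have $\sup|F|\le(\mathfrak a+R^{-1})\log^2R$ with probability at least $1-R^{-1}$.
\end{Lem}
\begin{proof}
By Bernstein's inequality, the supremum in $(x,z)$ is at most twice the maximum over a grid of $O(R^3)$ points. By hypercontractivity \cite{Ja} and Kolmogorov's criterion, the $C^{1/4}$ seminorms in time at these points are at most $R^{C_1}$, outside an event of probability $R^{-2}$. Up to an error $O(R^{-1})$, it thus suffices to consider $R^{C_2}$ points in space-time. At each of them, hypercontractivity gives $\mathbb P(|F|>\mathfrak a\theta)\lesssim e^{-c\theta}$. Take $\theta=\frac14\log^2R$ and use a union bound.
\end{proof}

\subsection{The Vertical Semigroup}

\begin{Lem}\label{lem:S}
Let $0\le\lambda'\lesssim\ell$ and $\nu=1+\lambda'\kappa$. Let $S(t)$ be the semigroup generated by $\pz(\nu\pz)$ on $(0,\pi)$, with Neumann conditions. For every cosine polynomial $\varphi$ and every $t\ge0$,
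\[
\|S(t)\varphi\|_{H^2}\lesssim(1+\lambda')\|\varphi\|_{H^2},\qquad\|S(t)\varphi\|_*+\|P_LS(t)\varphi\|_*\lesssim\|\varphi\|_{H^2}.
\]
Moreover $S(t)$ preserves the mean, and $\|S(t)\varphi\|\le e^{-2\lambda't}\|\varphi\|$ when $\av\varphi=0$.
\end{Lem}
\begin{proof}
Let $U=S(t)\varphi$. The derivative $g=\pz U$ solves $\partial_tg=\nu\pz^2g+2\nu'\pz g+\nu''g$ with Dirichlet conditions, and $\nu''\le0$. The maximum principle, applied to $U$ and to $g$, gives $\|U\|_*\le\|\varphi\|_*$. The generator commutes with the contraction $S(t)$, so $\|\pz(\nu\pz U)\|\le\|\pz(\nu\pz\varphi)\|$. Since $\nu\ge1$, this gives the $H^2$ bound. Next, $\|(1-P_L)U\|_*\lesssim L^{-1/2}\|\pz^2U\|$ by the Cauchy-Schwarz inequality, and $L\ge\ell^3$. The decay follows from the spectral gap of the Legendre operator, as in Lemma~\ref{lem:coer}.
\end{proof}

\end{document}
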